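\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}

\newtheorem{Theorem}{Theorem}
\newtheorem{Definition}{Definition}
\newtheorem{Proposition}{Proposition}
\newtheorem{Lemma}{Lemma}
\newtheorem{Corollary}{Corollary}
\newenvironment{pf}{\noindent{\bf Proof.} }{\hfill$\Box$\medskip}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\ot}{\otimes}
\newcommand{\z}{\zeta}
\newcommand{\g}{\gamma}
\newcommand{\cL}{{\cal L}}
\newcommand{\bR}{{\bf R}}
\newcommand{\res}[1]{\langle #1\rangle}
\newcommand{\Agl}{{\cal A}_{q,p}(\widehat{gl}_N)}
\newcommand{\Asl}{{\cal A}_{q,p}(\widehat{sl}_N)}

\begin{document}

\begin{titlepage}
\begin{center}
{\Large\bf Poincar\'e--Birkhoff--Witt Bases\\[2mm]
for Elliptic Quantum Algebras}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\vskip 2cm
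\begin{center}
{\bf Abstract}
\end{center}

We prove that the ordered monomials form a basis of the elliptic quantum
algebra $\Agl$, defined over formal power series in the nome by the relation
$RLL=LLR^*$. This settles the flatness conjecture of Foda, Iohara, Jimbo,
Kedem, Miwa and Yan, for every $N$ and with no genericity condition on $q$ or
the level. Once its zero modes are inverted, the algebra is isomorphic to the
ring of power series over a quantum affine algebra. We deduce that, for
generic $q$ and at every level, its centre is freely generated by the
coefficients of the quantum determinant.

\vskip 3cm
\noindent{\bf Mathematics Subject Classifications (2020):} 17B37, 16T25, 81R50
\end{titlepage}

\section{Introduction}

The elliptic quantum algebra ${\cal A}_{q,p}(\widehat{gl}_2)$ was proposed by
Foda, Iohara, Jimbo, Kedem, Miwa and Yan \cite{Fod94,Fod95} as the symmetry
algebra of the eight-vertex model. It is defined by a relation $RLL=LLR^*$, in
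which the two R-matrices have different nomes $p$ and $p^*=pq^{-2c}$. Its
analogue $\Agl$ for Belavin's R-matrix \cite{Bel81} is a source of deformed
$W$-algebras \cite{Fan97,Ava99}. Each defining relation is an infinite sum, and
it is not clear how large the resulting algebra is. Foda {\it et al} showed
that at $p=0$ it is a quotient of the quantum affine algebra of \cite{Res90}.
They obtained upper bounds from ordering rules, and conjectured that no further
collapse occurs, so that the deformation is flat and has a
Poincar\'e--Birkhoff--Witt (PBW) basis. For $N>2$ the relation with the quantum
affine algebra was posed as an open problem in \cite{Fan97}.

The closest earlier results are those of Fr{\o}nsdal \cite{Fro97} and of Jimbo,
Konno, Odake and Shiraishi \cite{Jim99}. They obtained elliptic quasi-Hopf
algebras by twisting $U_q(\widehat{sl}_N)$. For $N=2$ this yields a solution of
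$RLL=LLR^*$, and it was used in \cite{Jim99} to confirm the conjectures of
\cite{Fod94,Fod95} on highest weight modules and vertex operators. A twisted
algebra is flat by construction. Here we deal with the algebra given by
generators and relations, and we show that for every $N$ the relation
$RLL=LLR^*$ is a complete set of relations for a twisted L-operator. It follows
that the ordered monomials, for any ordering of the generators, form a basis.
This holds over an arbitrary commutative ring of coefficients. As in
\cite{Fod95}, the nome is a formal variable.

Our L-operator is an infinite product, like the twistors of
\cite{Jim99,Arn98}, and for $N=2$ it is essentially that of \cite{Jim99}. Its
exchange relation is proved directly, without a universal R-matrix, by sliding
two such products through each other. We also determine the centre. The quantum
determinant is central by \cite{Fod94,Fra18}, and it is stated in \cite{Fra18}
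that it generates the centre for generic $p,q,c$. The PBW theorem allows us to
prove this at every level, to show that the generators are algebraically
independent, and to give a basis of $\Asl$.

\section{Elliptic Quantum Algebras}

We begin with the R-matrices. Fix $N\geq2$, a commutative ring $\Lambda$, units
$v,\g\in\Lambda$ and a series $f\in1+z\Lambda[[z]]$. With formal variables
$s,\z$ we put
\[
t=v^2,\qquad q=v^N,\qquad p=s^N,\qquad z=\z^N .
\]
The level $c$ enters through $\g$, which stands for $q^{-2c/N}$. A central
generator $q^c$ is accommodated by taking $\g$ to be an indeterminate in
$\Lambda$. Matrix indices lie in $\Z/N\Z$. We write $\res{m}$ and $[m]$ for the
representatives of $m$ in $\{0,\dots,N-1\}$ and $\{1,\dots,N\}$, respectively.
Let $P$ be the flip and $h=\sum e_{i,i+1}$. Set $X^{(k)}=h^kXh^{-k}$, where $h$
acts on the first factor if $X$ has two tensor factors.

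We use the trigonometric R-matrix of \cite{Per81} in the principal gradation,
with a particular choice of its diagonal parameters:
\begin{equation}\label{r}
r(\z)=v^{1-N}\sum_{i,j}\Big((1-z)\,t^{\res{j-i}}e_{ii}\ot e_{jj}
 +(1-q^2)\,\z^{[j-i]}e_{ij}\ot e_{ji}\Big).
\end{equation}
It commutes with $h\ot h$, and with $K\ot K$ for diagonal $K$, and it obeys
\begin{gather}
r_{12}(\z)r_{13}(\z\z')r_{23}(\z')=r_{23}(\z')r_{13}(\z\z')r_{12}(\z),
 \label{ybe}\\
r^-_{21}(\z^{-1})\,r(\z)=(1-q^2z)(1-q^{-2}z),\qquad
 r^-(\z):=-(tz)^{-1}r(\z).\label{unit}
\end{gather}
Let $E=r(0)$, an invertible diagonal matrix. From
$[j-i]=\res{j-i-1}+1=N-\res{i-j}$ one finds
\begin{equation}\label{match}
r^-(\infty)=E^{(1)}=E_{21}^{-1}.
\end{equation}
This is the reason for the choice in (\ref{r}). It plays the role of the
condition on the Cartan part in the Belavin--Drinfeld twists of
\cite{Fro97,Eti00}. We set
\[
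R^+(\z)=f(z)r(\z),\qquad R^-(\z)=R^+_{21}(\z^{-1})^{-1}.
\]
These are power series in $\z$ and $\z^{-1}$, with constant terms $E$ and
$E^{(1)}$, respectively. Both are scalar multiples of $r(\z)$.

For two sequences $X_k,C_k$, $k\in\Z$, we write
\begin{equation}\label{chain}
\prod_k(X_k;C_k)=\lim_{M\to\infty}
 X_{-M}\,C_{-M+1}^{-1}\,X_{-M+1}\cdots C_M^{-1}\,X_M .
\end{equation}
The limit exists $s$-adically if $C_k^{-1}X_k\to1$ as $k\to+\infty$ and
$X_kC_{k+1}^{-1}\to1$ as $k\to-\infty$. The two ends may then be sent to
infinity independently. Define
\begin{equation}\label{R}
R(\z)=\prod_k\big(R^{[k]};E^{(k)}\big),\qquad
R^{[k]}=\begin{cases}R^+(s^k\z)^{(k)},&k>0,\\ r(\z),&k=0,\\
 R^-(s^k\z)^{(k)},&k<0.\end{cases}
\end{equation}
A star will indicate that $s$ is replaced by $\g s$.

That such products give elliptic R-matrices is an old observation
\cite{Fre92,Fro97,Jim99}. We include the identification in order to fix the
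conventions. Let $B(\z)$ be the product (\ref{R}) with $R^+,R^-$ replaced by
$r,r^-$. Put $\theta(x)=(x;p)_\infty(p/x;p)_\infty$, $\omega=e^{2\pi i/N}$,
$g=\sum\omega^je_{jj}$ and $I_{ab}=g^ah^b$.

\begin{Proposition}\label{belavin}
For $0<|s|<1$ and generic $v\in\C$, $B$ is Belavin's R-matrix:
\begin{equation}\label{B}
B(\z)=v^{1-N}\frac{\theta(q^2)}{N}\sum_{a,b=0}^{N-1}\z^b\,
 \frac{\theta(\omega^as^btz)}{\theta(\omega^as^bt)}\,I_{ab}\ot I_{ab}^{-1}.
\end{equation}
\end{Proposition}
\begin{pf}
The product is holomorphic on $\C^\times$ and commutes with $g\ot g$ and
$h\ot h$. Hence $B=\sum w_{ab}(\z)I_{ab}\ot I_{ab}^{-1}$. Factor by factor,
$B(\omega\z)=g_1^{-1}B(\z)g_1$, while a shift of $k$ gives
$B(s\z)^{(1)}=-(tz)^{-1}B(\z)$. Thus
\[
w_{ab}(\omega\z)=\omega^bw_{ab}(\z),\qquad
w_{ab}(s\z)=-(\omega^atz)^{-1}w_{ab}(\z),
\]
and $w_{ab}$ is a multiple of $\z^b\theta(\omega^as^btz)$. At $\z=1$ the middle
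factor is $v^{1-N}(1-q^2)P$. Moving $P$ to the left turns
$r^-(s^{-k})^{(-k)}(E^{(1-k)})^{-1}$ into $r^-_{21}(s^{-k})^{(k)}E^{(k)}$, by
(\ref{match}). The factors then cancel in pairs by (\ref{unit}), leaving
$B(1)=v^{1-N}\theta(q^2)P$. Since $P=N^{-1}\sum I_{ab}\ot I_{ab}^{-1}$, this
fixes the multiples.
\end{pf}

The standard normalization is
\begin{equation}\label{f}
f(z)=\frac{(q^{2N+2}z;q^{2N})_\infty(q^{2N-2}z;q^{2N})_\infty}
 {(z;q^{2N})_\infty(q^{2N}z;q^{2N})_\infty}.
\end{equation}
Its Taylor coefficients are rational in $q$, with poles only at roots of unity
other than $\pm1$. With $\{x\}=(x;p,q^{2N})_\infty$, (\ref{unit}) then gives
\begin{equation}\label{norm}
f(z)R(\z)=\frac{\{q^2z\}\{q^{2N-2}z\}\{p/z\}\{pq^{2N}/z\}}
 {\{z\}\{q^{2N}z\}\{pq^2/z\}\{pq^{2N-2}/z\}}\;\frac{B(\z)}{\theta(q^2z)} .
\end{equation}
Up to a constant change of basis and the choice of the root $s$ of $p$, this is
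the R-matrix of \cite{Fod94,Fod95} for $N=2$ and of \cite{Ava99,Fra18} in
general. We allow any $f$ until section \ref{centre}.

Put $n_\pm=\max(0,\pm n)$. A series $x(\z)=\sum_{n\in\Z}s^{n_-}x_n\z^n$, whose
coefficients $x_n$ are power series in $s$, will be called {\em admissible}.
Admissible series form a ring, and reduction of $x(\z)$ or of $x(s\z)$ modulo
$s$ is a ring homomorphism. By (\ref{R}), $R$ and $R^*$ are admissible, and
modulo $s$
\begin{equation}\label{Rmod}
R(\z)\equiv R^*(\z)\equiv r(\z),\quad R(s\z)\equiv R^-(\z)^{(-1)},\quad
R^*(s\z)\equiv R^-(\g^{-1}\z)^{(-1)} .
\end{equation}

\begin{Definition}\label{def}
Let $F$ be the free $\Lambda$-algebra on generators $\ell_{i,n}$,
$i\in\Z/N\Z$, $n\in\Z$, and let
\[
\ell_n=\sum_i\ell_{i,n}e_{i,i+n},\qquad
L(\z)=\sum_{n\in\Z}s^{n_-}\ell_n\z^n .
\]
The algebra $A=\Agl$ is $F[[s]]/I$. Here $I$ is the smallest $s$-adically
closed ideal which contains the coefficients of
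\begin{equation}\label{RLL}
R(u/w)L_1(u)L_2(w)-L_2(w)L_1(u)R^*(u/w)
\end{equation}
and for which $sx\in I$ implies $x\in I$. The algebra $\hat A$ is defined in
the same way after adjoining to $F$ inverses of the zero modes
$k_i=\ell_{i,0}$.
\end{Definition}

For $N=2$ this is the definition of \cite{Fod95}, in slightly different
notation. The coefficient of $u^m$ in (\ref{RLL}) is divisible by $s^{m_-}$.
Hence multiplication of (\ref{RLL}) by $f(u^N/w^N)^{\pm1}$ converges and does
not change $I$, so we may use $R$ in place of (\ref{norm}).

The trigonometric L-operators are
\begin{equation}\label{Lpm}
L^+(\z)=\sum_{n\geq0}\ell_n\z^n,\qquad L^-(\z)=\sum_{n\leq0}\ell_n^{(1)}\z^n .
\end{equation}
With $K=\ell_0$ we have $L^+(0)=K$ and $L^-(\infty)=K^{(1)}$, in parallel with
(\ref{match}).

\begin{Definition}
$A_0$ is the quotient of $F$ by the relations
\begin{gather}
r(u/w)L^\pm_1(u)L^\pm_2(w)=L^\pm_2(w)L^\pm_1(u)\,r(u/w),\label{same}\\
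R^\pm(u/w)L^\pm_1(u)L^\mp_2(w)=L^\mp_2(w)L^\pm_1(u)\,R^\pm(\g^{\pm1}u/w).
 \label{mixed}
\end{gather}
\end{Definition}
The two relations (\ref{mixed}) are equivalent, by the definition of $R^-$.
The algebra $U=A_0[k_i^{-1}]$ is the quantum affine algebra attached to
(\ref{r}), in the presentation of \cite{Res90}.

\begin{Lemma}\label{reduce}
The relations (\ref{same}), (\ref{mixed}) hold in $A/sA$ and in
$\hat A/s\hat A$.
\end{Lemma}
\begin{pf}
Write $R(\z)=\sum s^{e_-}R_e\z^e$. The coefficient of $u^mw^n$ in the first
term of (\ref{RLL}) is the convergent sum
\[
\sum_{e\in\Z}s^{e_-+(m-e)_-+(n+e)_-}\,R_e\,(\ell_{m-e})_1(\ell_{n+e})_2 ,
\]
and the second term has the same form. After multiplication by $s^{m+n}$ the
exponent of $s$ is $e_-+(m-e)_++(n+e)_+$. After multiplication by $s^m$ it is
$e_++(m-e)_++(n+e)_-$. Both are non-negative. So the substitutions
$(u,w)\mapsto(su,sw)$ and $(u,w)\mapsto(su,w)$ take (\ref{RLL}) to series with
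coefficients in $I$. Now reduce these two series and (\ref{RLL}) itself modulo
$s$, using (\ref{Rmod}), $L(\z)\equiv L^+(\z)$ and
$L(s\z)\equiv L^-(\z)^{(-1)}$.
\end{pf}

\section{Ordered Monomials in the Trigonometric Limit}

Fix any total order on the generators $\ell_{i,n}$. A monomial is {\em ordered}
if its factors are weakly increasing. For the usual R-matrix at level zero, a
PBW theorem is proved in \cite{Gow10}. We need the following version.

\begin{Proposition}\label{pbw0}
The ordered monomials form a $\Lambda$-basis of $A_0$, and the natural map
$A_0\to U$ is injective.
\end{Proposition}

The proof occupies three lemmas. Let $A^\pm$ be the algebra generated by the
coefficients of $L^\pm$ subject to (\ref{same}) alone. With
$J=\sum e_{i,-i}$ we have $J_1J_2\,r\,J_1J_2=r_{21}$. Together with
(\ref{unit}) this shows that
\begin{equation}\label{anti}
\ell_{i,n}\mapsto\ell_{-i,-n}
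\end{equation}
is an anti-isomorphism from $A^+$ to $A^-$.

The {\em degree} of $\ell_{i_1,n_1}\cdots\ell_{i_d,n_d}$ is $\sum|n_a|$. We
call one monomial {\em lower} than another if it has smaller degree, or the
same degree and a larger value of $\sum n_a^2$. There is no infinite descending
chain.

\begin{Lemma}\label{straight}
In $A^\pm$ and in $A_0$, a permutation of the factors of a monomial multiplies
it by a power of $t$, modulo lower monomials. Moreover
\begin{equation}\label{normal}
EK_1\ \mbox{commutes with}\ L_2^\pm(w),
\end{equation}
so each $k_i$ commutes with each generator up to a power of $t$.
\end{Lemma}
\begin{pf}
Put $\z=u/w$. The entries of (\ref{same}) for $L^+$ read
\begin{multline}\label{entries}
t^{\res{j-i}}L^+_{ik}(u)L^+_{jl}(w)-t^{\res{l-k}}L^+_{jl}(w)L^+_{ik}(u)\\
=(1-q^2)\sum_{a,b}w^{a+b}\,
 \frac{\z^{[k-l]+b}-\z^{[j-i]+a}}{1-\z^N}\,\ell_{j,a}\ell_{i,b},
\end{multline}
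where $a,b\geq0$, $a\equiv k-j$ and $b\equiv l-i$. The two exponents of $\z$
are congruent modulo $N$. So the fraction is a polynomial, and it contains
$\z^m$ only if
\begin{equation}\label{range}
\min(a,b)<m\leq\max(a,b).
\end{equation}
Take the coefficient of $u^mw^n$ with $m\leq n$. Every term on the right has
$a+b=m+n$ and $\min(a,b)<m$, so it is lower than $\ell_{i,m}\ell_{j,n}$. This
deals with two non-negative modes, and (\ref{anti}) deals with two non-positive
ones. In (\ref{mixed}) the constant term of $R^+$ is $E$, and its other terms
decrease the degree. Finally, (\ref{normal}) is the value at $u=0$ of the
relations containing $L_1^+(u)$.
\end{pf}

Thus the ordered monomials span. By triangularity, if they form a basis for one
order then they do so for all orders.

\begin{Lemma}\label{half}
The ordered monomials form bases of $A^+$ and $A^-$.
\end{Lemma}
\begin{pf}
By (\ref{anti}) and base change it is enough to treat $A^+$ over
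$\Z[v^{\pm1}]$. We use two-diagonal L-operators, as in \cite{Baz91}. Let
${\cal T}$ be the skew polynomial ring in $x_i,y_i$, $i\in\Z/N\Z$, with
\begin{equation}\label{xy}
x_ix_j=x_jx_i,\qquad y_iy_j=y_jy_i,\qquad
x_iy_j=t^{1-N\delta_{i,j+1}}y_jx_i .
\end{equation}
We claim that $\sum(x_ie_{ii}+\z y_ie_{i,i+1})$ satisfies (\ref{entries}). By
(\ref{range}) the right hand side contributes only to the coefficient of
$u^1w^0$. The coefficients of $1$, $uw$ and $w$ are the relations (\ref{xy}).
The coefficient of $u$ gives $ty_ix_j=x_jy_i$ for $j\neq i,i+1$, and
\[
y_ix_i-t^{N-1}x_iy_i=(1-t^N)y_ix_i,\qquad
ty_ix_{i+1}-x_{i+1}y_i=-(1-t^N)x_{i+1}y_i .
\]
These all follow from (\ref{xy}). A product of solutions of (\ref{same}) with
mutually commuting entries is again a solution. We therefore obtain
homomorphisms $A^+\to{\cal T}^{\ot M}$ for every $M$.

Suppose that the ordered monomials satisfy a non-trivial linear relation. Map
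it to the torsion-free algebras ${\cal T}^{\ot M}$, divide by the largest
common power of $v-1$ in its coefficients, and set $v=1$. The result is a
non-zero polynomial in the $\ell_{i,n}$ with $n<d$, say. It vanishes on all
products of complex matrices $\sum(x_ie_{ii}+\z y_ie_{i,i+1})$.

Consider the connected algebraic group of all invertible matrices
$\sum\ell_n\z^n$ modulo $\z^d$. The invertible products form a submonoid, whose
Zariski closure is a subgroup. The Lie algebra of this subgroup contains the
$e_{ii}$ and the $\z e_{i,i+1}$. By taking brackets, it contains every
traceless combination of the $\z^ne_{i,i+n}$. It also contains $\log(1+y\z h)$
for all $y$, hence every $\z^nh^n$, and $h^n=1$ when $N|n$. So the subgroup is
the whole group, which is a contradiction.
\end{pf}

Let $\tilde A$ be generated by $A^+$ and $A^-$ subject to (\ref{mixed}), where
now the zero modes $k'_i$ of $A^-$ are kept distinct from the $k_i$.

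\begin{Lemma}\label{double}
Multiplication $A^-\ot A^+\to\tilde A$ is bijective.
\end{Lemma}
\begin{pf}
It is onto by (\ref{mixed}). For injectivity we construct the regular module,
as for a quantum double. Let $F^-$ be the free algebra on the generators of
$A^-$, and put
\[
T=L^-_1(w_1)\cdots L^-_d(w_d),\qquad
\bR_0(u)=R^+_{0d}(u/w_d)\cdots R^+_{01}(u/w_1).
\]
The non-zero coefficients of $T$ are the words of length $d$, each occurring
once. Let $L^-$ act on $F^-\ot A^+$ by left multiplication, and let
\begin{equation}\label{act}
L_0^+(u)\cdot(T\ot b)=\bR_0(u)^{-1}\big(T\ot L_0^+(u)b\big)\bR_0(\g u).
\end{equation}
This is consistent with the vanishing coefficients of $T$ and $L^+$, because
each term $\z^ne_{ij}\ot e_{kl}$ of $R^+$ has $n\geq0$ and
$n\equiv j-i\equiv k-l$. Relation (\ref{mixed}) holds by construction.

Let a prime denote the interchange of the factors $a$ and $a+1$, and put
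$r=r_{a,a+1}(w_a/w_{a+1})$. Then $r\bR_0=\bR_0'r$ by (\ref{ybe}). So
(\ref{act}) sends $(rT-T'r)\ot b$ to
\[
\bR_0'(u)^{-1}\big((rT-T'r)\ot L_0^+(u)b\big)\bR_0(\g u),
\]
and the action descends to $A^-\ot A^+$. Next, $L_0^+(u)L^+_{\bar0}(\bar u)$
sends $T\ot b$ to
\[
\big(\bR_0(u)\bR_{\bar0}(\bar u)\big)^{-1}
\big(T\ot L_0^+(u)L^+_{\bar0}(\bar u)b\big)\,\bR_0(\g u)\bR_{\bar0}(\g\bar u).
\]
By (\ref{ybe}) and (\ref{same}), $r_{0\bar0}(u/\bar u)$ passes through this
expression and reverses the order of $0$ and $\bar0$ in each of its three
factors. Thus $A^-\ot A^+$ is an $\tilde A$-module, in which
$ab\cdot(1\ot1)=a\ot b$ for $a\in A^-$, $b\in A^+$.
\end{pf}

\noindent{\bf Proof of proposition \ref{pbw0}.}
Take the leading terms at $u=\infty$ of the relations containing $L_1^-(u)$. By
(\ref{match}) they show that (\ref{normal}) holds in $\tilde A$ with the $k'_i$
in place of the $k_i$. Hence $k'_i-k_i$ commutes with every generator up to a
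power of $t$, and these differences generate the ideal
$\sum_iA^-(k'_i-k_i)A^+$. By lemma \ref{double},
\begin{equation}\label{tri}
A_0=A^-\ot_{\Lambda[k_1,\dots,k_N]}A^+ .
\end{equation}
Lemma \ref{half} now gives the basis for an order in which the negative, zero
and positive modes come in succession. Lemma \ref{straight} gives it for every
order. In particular the normal elements $k_i$ are not zero divisors, so $A_0$
embeds in its Ore localization $U$. \hfill$\Box$

\section{Twisting of the L-operators and Flatness}

A family of elements is a {\em topological basis} if every element has a unique
expansion $\sum_{j\geq0}s^jx_j$, with each $x_j$ a finite $\Lambda$-linear
combination of the family. Our main result is

\begin{Theorem}\label{main}
For all $N,\Lambda,v,\g$ and $f$:
\begin{itemize}
\item[(i)] the ordered monomials, for any order on the generators, form a
topological basis of $\Agl$; in particular $A/sA=A_0$;
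\item[(ii)] there is an isomorphism of $\Lambda[[s]]$-algebras
$\Psi:\hat A\to U[[s]]$ with $\Psi(\ell_{i,n})\equiv\ell_{i,n}$ modulo $s$.
\end{itemize}
\end{Theorem}

For the proof we build a solution of (\ref{RLL}) with coefficients in $U[[s]]$.
Put $a_l=(\g s)^l$ for $l\geq0$ and $a_l=s^l$ for $l<0$, and let
\begin{equation}\label{calL}
\cL(\z)=\prod_l\big(L^{[l]};K^{(l)}\big),\qquad
L^{[l]}=\begin{cases}L^+(a_l\z)^{(l)},&l\geq0,\\
 L^-(a_l\z)^{(l)},&l<0.\end{cases}
\end{equation}
The product converges, since modulo $s^{|l|}$
\begin{equation}\label{tails}
L^{[l]}\equiv K^{(l)}\quad(l\geq0),\qquad L^{[l]}\equiv K^{(l+1)}\quad(l<0).
\end{equation}
It is admissible, and its $(i,j)$ entry contains only powers $\z^n$ with
$n\equiv j-i$. Modulo $s$ we have
\begin{equation}\label{Lmod}
\cL(\z)\equiv L^+(\z),\qquad \cL(s\z)\equiv L^-(\z)^{(-1)} .
\end{equation}

Below, the first space carries the variable $u$, the second carries $w$, and
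$\z=u/w$. All matrices have entries in $U[[u,w]][u^{-1},w^{-1}][[s]]$. We
interleave two copies of (\ref{calL}) with offset $k$, in the two possible
ways. Setting $C_{k,l}=K_1^{(k+l)}K_2^{(l)}$, define
\[
W_k=\prod_l\big(L_1^{[k+l]}L_2^{[l]};\,C_{k,l}\big),\qquad
W'_k=\prod_l\big(L_2^{[l]}L_1^{[k+l]};\,C_{k,l}\big).
\]
Both converge by (\ref{tails}).

\begin{Lemma}\label{slide}
For all $k\in\Z$ and $j\geq1$,
\begin{itemize}
\item[(i)] $R^{[k]}W_k=W'_k\,R^{*[k]}$;
\item[(ii)] $W'_k=E^{(k)}W_{k-1}(E^{(k)})^{-1}$;
\item[(iii)] $W_{2j}\equiv\cL_1(u)\cL_2(w)$ and
$W'_{-2j}\equiv\cL_2(w)\cL_1(u)$ modulo $s^j$.
\end{itemize}
\end{Lemma}
\begin{pf}
(i) Let $S$ be $R^+$, $r$ or $R^-$ according as $k>0$, $k=0$ or $k<0$, and put
$S_l=S(\z a_{k+l}/a_l)^{(k)}$. Then $S_l=R^{[k]}$ for $l\ll0$ and
$S_l=R^{*[k]}$ for $l\gg0$. The quotient $a_{l+1}/a_l$ is $\g s$ for $l\geq0$
and $s$ for $l<0$. So, on passing from $l$ to $l+1$, the argument of $S_l$ is
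multiplied by $\g$ if $k+l\geq0>l$, by $\g^{-1}$ if $l\geq0>k+l$, and by $1$
otherwise. Use (\ref{mixed}) in the first two cases and (\ref{same}) in the
third, and conjugate by $h_1^{k+l}h_2^l$. In every case
\[
S_l\,L_1^{[k+l]}L_2^{[l]}=L_2^{[l]}L_1^{[k+l]}\,S_{l+1}.
\]
Since the $k_i$ commute with each other, $K_1K_2$ commutes with $r$, and so
$C_{k,l}$ commutes with $S_l$. Thus $R^{[k]}$ can be moved through the whole
product.

(ii) Conjugate (\ref{normal}) and its flip by powers of $h_1$ and $h_2$, and
use $E_{21}=(E^{(1)})^{-1}$. This shows that $K_1^{(k+l)}E^{(k)}$ commutes with
$L_2^{[l]}$, and that $K_2^{(l)}(E^{(k)})^{-1}$ commutes with $L_1^{[k+l-1]}$.
The product of these two diagonal matrices is $C_{k,l}$. Therefore
\[
L_1^{[k+l-1]}\,C_{k,l}^{-1}\,L_2^{[l]}
=E^{(k)}\,(K_2^{(l)})^{-1}L_1^{[k-1+l]}L_2^{[l]}(K_1^{(k+l)})^{-1}\,
 (E^{(k)})^{-1}.
\]
Multiply these identities for $-M<l\leq M$, and note that
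$K_1^{(k+l)}K_2^{(l+1)}=C_{k-1,l+1}$. The $M$th partial product of $W'_k$
becomes
\[
L_2^{[-M]}(K_2^{(1-M)})^{-1}\cdot E^{(k)}\,W\,(E^{(k)})^{-1}\cdot
(K_1^{(k+M)})^{-1}L_1^{[k+M]},
\]
where $W$ is the partial product of $W_{k-1}$ over $-M<l\leq M$. The two outer
factors tend to $1$ by (\ref{tails}).

(iii) Let $k=2j$. By (\ref{tails}), modulo $s^j$,
\begin{align*}
L_1^{[k+l]}L_2^{[l]}\,C_{k,l+1}^{-1}&\equiv L_1^{[k+l]}(K_1^{(k+l+1)})^{-1}
 &&(l<-j),\\
C_{k,l}^{-1}\,L_1^{[k+l]}L_2^{[l]}&\equiv(K_2^{(l)})^{-1}L_2^{[l]}&&(l>-j).
\end{align*}
The remaining factor is $L_1^{[j]}L_2^{[-j]}$. Hence $W_{2j}$ is congruent to
the part of $\cL_1$ ending at $L_1^{[j]}$, times the part of $\cL_2$ starting
at $L_2^{[-j]}$. The omitted parts are congruent to $1$. The second statement
follows on interchanging the two spaces.
\end{pf}

\begin{Proposition}\label{solution}
$R(u/w)\cL_1(u)\cL_2(w)=\cL_2(w)\cL_1(u)R^*(u/w)$.
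\end{Proposition}
\begin{pf}
Parts (i) and (ii) of lemma \ref{slide} give
\[
(E^{(k)})^{-1}R^{[k]}\,W_k=W_{k-1}\,(E^{(k)})^{-1}R^{*[k]}.
\]
Apply this for $k=2j,\dots,1-2j$, and then (i) for $k=-2j$. We obtain
$\Pi\,W_{2j}=W'_{-2j}\,\Pi^*$, where $\Pi$ is the partial product of (\ref{R})
with $M=2j$. Now let $j\to\infty$ and use (iii).
\end{pf}

\noindent{\bf Proof of theorem \ref{main}.}
Since $\cL$ has the same form as $L$, the assignment $L\mapsto\cL$ defines a
continuous homomorphism $F[[s]]\to U[[s]]$. Its kernel is closed, and it
contains $x$ whenever it contains $sx$. By proposition \ref{solution} the
kernel therefore contains $I$. We get a map $\Psi:A\to U[[s]]$, and
$\Psi(\ell_{i,n})\equiv\ell_{i,n}$ modulo $s$ by (\ref{Lmod}).

By lemmas \ref{reduce} and \ref{straight} the ordered monomials span $A/sA$. As
$A$ is complete and separated, each of its elements has an expansion
$\sum s^jx_j$ in ordered monomials. If $x_j$ is the first non-zero combination
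in such an expansion, then the coefficient of $s^j$ in its image under $\Psi$
is the same combination taken in $U$. This is non-zero by proposition
\ref{pbw0}, which proves (i).

The $\Psi(k_i)$ are invertible, so $\Psi$ is also defined on $\hat A$. Lemma
\ref{reduce} gives a surjection $U\to\hat A/s\hat A$ whose composite with the
reduction of $\Psi$ is the identity. So $\Psi$ is bijective modulo $s$, and it
is onto by completeness. An element of its kernel has the form $sx$ with $x$
again in the kernel. It therefore lies in every $s^j\hat A$ and vanishes. This
proves (ii). \hfill$\Box$
\medskip

\noindent{\bf Remark:} The spanning argument uses only the three rescalings of
(\ref{RLL}) which occur in lemma \ref{reduce}. Their coefficients thus already
generate $I$ as a closed ideal, and further division by $s$ produces no new
relation.
\medskip

For units $\lambda_i\in\Lambda$, define the Verma module $M(\lambda)$ as the
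quotient of $A$ by the closed left ideal generated by the $k_i-\lambda_i$ and
the $\ell_{i,n}$ with $n>0$.

\begin{Corollary}
The ordered monomials in the negative modes form a topological basis of
$M(\lambda)$.
\end{Corollary}
\begin{pf}
They span by theorem \ref{main}(i). By (\ref{tri}) they form a basis of the
$U$-module $M_0$ induced from the character
$L^+\mapsto{\rm diag}(\lambda_i)$ of $A^+$. Let $A$ act on $M_0[[s]]$ through
$\Psi$. By (\ref{calL}), $\cL(\z)$ acts on the generating vector as
${\rm diag}(\lambda_i)$ plus negative powers of $\z$. So there is a module map
$M(\lambda)\to M_0[[s]]$, and independence follows as in the theorem.
\end{pf}

\section{Central Elements from the Quantum Determinant}\label{centre}

From now on $\Lambda$ is an algebra over the field $\Q(v)$, $f$ is given by
(\ref{f}), and $\g$ is any unit. For instance, one may take $\Lambda=\C$ with
$q$ transcendental. The quantum determinant is the admissible series
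\begin{align}
D(\z)&=\sum_{\sigma\in S_N}{\rm sgn}(\sigma)\,L_{1\sigma(1)}(\z)
 L_{2\sigma(2)}(t^{-1}\z)\cdots L_{N\sigma(N)}(t^{1-N}\z)\nonumber\\
&=\sum_{n\in N\Z}s^{n_-}D_n\z^n .\label{qdet}
\end{align}
We use one known fact: {\em the coefficients of $D(\z)$ are central in $\Agl$}.
This is due to \cite{Fod94} for $N=2$ and to \cite{Fra18} for all $N$.

\begin{Theorem}\label{centre-thm}
At every level the $D_n$, $n\in N\Z$, are algebraically independent, and the
centre of $\Agl$ is $\Lambda[D_n:n\in N\Z][[s]]$.
\end{Theorem}

We reduce this to a computation with a Poisson bracket. Let $G$ be the graded
algebra associated with the filtration of $A_0$ by degree. By proposition
\ref{pbw0} it has the ordered monomials as a basis, and its relations are
(\ref{same}) together with
\begin{equation}\label{gr}
E\,L_1^+(u)L_2^-(w)=L_2^-(w)L_1^+(u)\,E .
\end{equation}
Thus $G$ is defined over $\Q[v^{\pm1}]$ and is independent of $\g$. The map
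(\ref{anti}) is an anti-automorphism of $G$. At $v=1$, $G$ becomes the
polynomial ring $\Q[\ell_{i,n}]$, with Poisson bracket
$\{a,b\}=\lim(ab-ba)/(t-1)$. The symbol of $D_n$ is central in $G$. At $v=1$ it
becomes the coefficient $d_n$ of $\z^n$ in $\det L^+$ for $n\geq0$, and in
$\det L^-$ for $n\leq0$.

\begin{Lemma}\label{poisson}
The $d_n$ are algebraically independent and generate the Poisson centre.
\end{Lemma}
\begin{pf}
Consider the slice on which the $\ell_{1,n}$ with $n\in N\Z$ are arbitrary,
$k_i=1$ for $i\neq1$, and all other generators vanish. There $d_n=\ell_{1,n}$,
so the $d_n$ are independent.

Let $\phi$ be Poisson central and involve only modes with $|n|\leq d$.
Expanding (\ref{r}) at $v=1$ we find
\begin{gather*}
\{L_1^+(u),L_2^+(w)\}=[L_1^+(u)L_2^+(w),\,\varrho(u/w)],\\
\varrho(\z)=\sum_{i,j}\res{j-i}\,e_{ii}\ot e_{jj}
 -N\sum_{m\geq1}\sum_i\z^me_{i,i+m}\ot e_{i+m,i}.
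\end{gather*}
By (\ref{gr}), the bracket of a negative mode $\ell$ with $L^+(w)$ has the form
$\ell\,(HL^+-L^+H')$, with constant diagonal matrices $H,H'$. Let
$\partial_{i,m}$ be the derivation which sends $L^+(u)$ to $u^me_{i,i+m}L^+(u)$
and kills the negative modes. Then
\begin{gather*}
0=\{\phi,L^+(w)\}=X(w)L^+(w)-L^+(w)Y(w),\\
X(w)=X_0+N\sum_{m=1}^d\sum_iw^{-m}(\partial_{i,m}\phi)\,e_{i+m,i},
\end{gather*}
where $X_0$ is diagonal and $Y$ has the same form with right derivatives. The
matrices $X$ and $Y$ involve only modes with $|n|\leq d$. Differentiating with
respect to $\ell_{j,n}$, $n>d$, gives $Xe_{j,j+n}=e_{j,j+n}Y$. All matrix units
occur here, so $X=Y$ is a scalar matrix.

It follows that $\partial_{i,m}\phi=0$ if $N\nmid m$, and that
$\partial_{i,m}\phi$ is independent of $i$ if $N|m$. Hence $\phi$ is invariant
under $L^+\mapsto\xi L^+$ for every series $\xi$ of the same form as $L^+$ with
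$\xi(0)=1$ and $\det\xi=1$. Where $d_0=k_1\cdots k_N\neq0$, such a $\xi$ takes
$L^+$ to $K\,{\rm diag}(\det L^+/d_0,1,\dots,1)$. The same applies to $L^-$, by
(\ref{anti}). Therefore
\[
\phi=\sum_{\mu\in\Z^N}k^\mu\phi_\mu ,
\]
where the $\phi_\mu$ are polynomials in the $d_n$ with $n\neq0$. By
(\ref{normal}),
\[
\{k^\mu,\ell_{j,1}\}=\Big(\sum_i\mu_i-N\mu_{j+1}\Big)k^\mu\ell_{j,1}.
\]
The $k_i$ and the $d_n$ with $n\neq0$ are algebraically independent, so only
those $\mu$ with all $\mu_i$ equal can occur. Thus $\phi$ is a polynomial in
$d_0^{\pm1}$ and the other $d_n$. Restriction to the slice shows that it
contains no negative power of $d_0$.
\end{pf}

\noindent{\bf Proof of theorem \ref{centre-thm}.}
The algebra $G$ is graded by degree and by length of monomials. Over
$\Q[v^{\pm1}]$ each component is free of finite rank, and its central elements
form a direct summand. At $v=1$ this summand embeds in the Poisson centre. By
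lemma \ref{poisson} and a comparison of ranks, the monomials in the symbols of
the $D_n$ form a basis of the centre of $G$ over $\Q(v)$, and hence over
$\Lambda$.

Induction on the degree now shows that the centre of $A_0$ is the polynomial
ring in the images of the $D_n$. If $x\in A$ is central, theorem \ref{main}(i)
therefore gives $x=x_0+sx'$, with $x_0$ a polynomial in the $D_n$. Since $A$
has no $s$-torsion, $x'$ is central. Iteration completes the proof.
\hfill$\Box$
\medskip

\noindent{\bf Remark:} The further central elements at the critical level found
in \cite{Res90,Ava99} are infinite sums already at $p=0$. They belong to a
larger completion than that of definition \ref{def}, which we do not consider.
\medskip

Finally, $\Asl$ is the quotient of $A$ by the closed ideal generated by
$D_0-\lambda$ and the $D_n$ with $n\neq0$, for a fixed unit
$\lambda\in\Lambda$. Call an ordered monomial {\em reduced} if it contains no
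$\ell_{1,n}$ with $0\neq n\in N\Z$, and omits at least one of the $k_i$.

\begin{Corollary}
The reduced monomials form a topological basis of $\Asl$.
\end{Corollary}
\begin{pf}
We have $D_0\equiv k_1\cdots k_N$ modulo $s$. So the $k_i$ are invertible in
the quotient, and we may replace $A$ by $\hat A$. It suffices to show that the
products of reduced monomials with monomials in $D_0^{\pm1}$ and the other
$D_n$ form a topological basis of $\hat A$. By theorem \ref{main}(ii) and
induction on the degree, this may be checked in $G[k_i^{-1}]$ over $\Q(v)$.

That algebra is graded by degree and by the number of occurrences of each first
index $i$ of the $\ell_{i,n}$, with $k_i^{-1}$ counted negatively. Its
components are finite dimensional, and the products in question are
homogeneous. They form a basis at $v=1$, because for $n\neq0$ the difference
$d_n-k_2\cdots k_N\,\ell_{1,n}$ involves only modes $n'$ with $|n'|\leq|n|$ and
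does not contain $\ell_{1,\pm n}$. Hence they form a basis over $\Q(v)$.
\end{pf}

\end{document}
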